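\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sec}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\red}{/\!\!/}

\begin{document}

\title[Displacement energy and symplectic quotients]{Displacement energy of coisotropic submanifolds and symplectic quotients}
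\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed coisotropic submanifold of a geometrically bounded symplectic manifold has positive displacement energy, and is rigid for the Chekanov--Hofer pseudometric, if its leaf space is modelled on the symplectic quotient of a geometrically bounded manifold by a Lie group. The group may be noncompact, its action need not be proper, and nothing is assumed about the leaves. Rationality is needed only if the group has infinitely many components. The same conclusions hold whenever the characteristic foliation is Riemannian.
\end{abstract}

\maketitle

\section{Introduction and Results}

A closed Lagrangian submanifold cannot be moved off itself by a Hamiltonian flow of arbitrarily small Hofer length. This is due to Polterovich \cite{po} for rational Lagrangians and to Chekanov \cite{ch1} in general. Chekanov also showed that Hofer's norm induces a nondegenerate metric on the Hamiltonian orbit of such a submanifold \cite{ch2}. Ginzburg \cite{gi} asked how much of this rigidity is shared by coisotropic submanifolds, and the corresponding question for the metric is Conjecture 1.2 of Usher's paper \cite{us2}.

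In codimension greater than one, the published answers are of two kinds. In the first, one controls the geometry of the leaves of the characteristic foliation. Building on work of Bolle \cite{bo}, Ginzburg proved that \emph{stable} coisotropic submanifolds of aspherical manifolds have positive displacement energy. Kerman \cite{ke} extended this to a class of closed rational manifolds. Usher \cite{us1} then reduced the rationality assumption to one on the submanifold, and also treated totally geodesic foliations without contractible closed geodesics. In the second kind, one assumes that the submanifold is \emph{regular}, meaning that its leaves are the fibres of a fibration. Ziltener \cite{zi1} reduced this case to Chekanov's theorem. The metric on the orbit was shown in \cite{us2} to be nondegenerate for hypersurfaces, for regular submanifolds, and for certain stable ones.

Here we show that the stable and the regular case are instances of one theorem, whose hypothesis concerns only the \emph{transverse} structure of the foliation. It allows leaves of any topology and geometry, and holonomy with exponential distortion.

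We first fix our terms. A symplectic manifold $(M,\om)$ is {\bf geometrically bounded} if it has a compatible almost complex structure $J$ whose metric is complete, with bounded curvature and positive injectivity radius. Closed manifolds, $\R^{2n}$, cotangent bundles of closed manifolds and their products are examples. It is {\bf rational} if the positive values of $\om$ on $\pi_2(M)$ are bounded away from zero. Hamiltonians $H\colon[0,1]\times M\to\R$ have compact support. Their flows $\phi^t_H$ are defined by $\om(X_H,\cdot)=-dH_t$, and
$$\|H\|=\int_0^1\big(\max H_t-\min H_t\big)\,dt .$$
The {\bf displacement energy} $e(N)$ of a compact set $N$ is the infimum of $\|H\|$ over all $H$ with $\phi^1_H(N)\cap N=\emptyset$. Following \cite{us2}, $N$ is {\bf CH-rigid} if $\inf\{\|H\|\mid\phi^1_H(N)=N'\}>0$ for every Hamiltonian image $N'\ne N$.

Let $N\subset M^{2n}$ be a closed connected coisotropic submanifold of codimension $k$, with characteristic foliation $\FF$. Let $G$ be a Lie group, possibly with countably many components. Suppose that $G$ acts symplectically on an open subset $O$ of a symplectic manifold $(P,\om_P)$, with equivariant moment map $\mu\colon O\to\mathfrak g^*$. We say that the leaf space of $N$ is {\bf modelled on $O\red G$} if $\dim P-2\dim G=2n-2k$ and there are a principal $G$-bundle $a\colon\La\to N$ and an equivariant map $b\colon\La\to\mu^{-1}(0)$ such that the action is locally free along $b(\La)$ and
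$$b^*\om_P=a^*\om .$$
In other words, $N$ maps to $\mu^{-1}(0)/G$ by a map which is symplectic and locally invertible on transversals to $\FF$. The quotient need not be Hausdorff, and the orbits of $G$ may be dense in $\mu^{-1}(0)$.

\begin{Theorem}\label{main}
Let $M$ and $P$ be geometrically bounded, and let the leaf space of $N\subset M$ be modelled on $O\red G$, where $O\subset P$ is open. Assume either that $G$ has finitely many components or that $P$ is rational. Then there are $\Delta,C>0$ such that every $H$ with $\|H\|<\Delta$ satisfies
\begin{enumerate}
\item[(i)] $\phi^1_H(N)\cap N\neq\emptyset$;
\item[(ii)] $\dist\big(p,\phi^1_H(N)\big)\le C\|H\|^{1/2}$ for all $p\in N$.
\end{enumerate}
In particular, $e(N)\geq\Delta$ and $N$ is CH-rigid.
\end{Theorem}

The hypothesis depends only on the pair $(N,\om|_N)$. It passes from $N$ to any closed coisotropic $N'\subset(M',\om')$ for which $\om'|_{N'}$ has the same rank as $\om|_N$ and is its pullback under some smooth map $N'\to N$. One simply pulls back the bundle $\La$. In particular it passes to $N\times S^1\subset M\times T^*S^1$, so the stable displacement energy of $N$ is positive too.

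\begin{Corollary}\label{cor}
The conclusions of Theorem \ref{main} hold for a closed connected coisotropic submanifold $N$ of a geometrically bounded $M^{2n}$ in each of the following cases.
\begin{enumerate}
\item $N$ is a regular zero level of the moment map of an arbitrary connected Lie group acting on an open subset of $M$.
\item $N$ is regular.
\item $\FF$ is transversely affine: it is defined by local submersions to $\R^{2n-2k}$ which pull the standard form back to $\om|_N$ and differ by affine maps.
\item $\FF$ is complementary to the fibres of a fibre bundle $N\to B$, and these fibres, which are closed symplectic manifolds, are rational.
\item $\dim N=n+1$ and $\FF$ is developable: the leaves of its lift to the universal cover are the fibres of a submersion onto a Hausdorff manifold.
\end{enumerate}
\end{Corollary}

Case (2) includes all closed Lagrangians and is known \cite{zi1,us2}. Case (1) with $G=\R^k$ includes co-orientable hypersurfaces. It also includes all stable submanifolds, since the coordinates $p_1,\dots,p_k$ of Bolle's normal form Poisson commute. Thus the theorems of \cite{gi,ke,us1} on the positivity of $e(N)$ for stable $N$ follow, with no condition on $\pi_2$. To our knowledge, case (1) for noncompact nonabelian groups and cases (3)--(5) are new. For example, in (4) one may take $B=(S^1\times S^2)\#(S^1\times S^2)$ and let the holonomy be generated by any two symplectomorphisms of the fibre. Such an $N$ is never stable, and it is not regular if the holonomy has an infinite orbit.

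Our method also applies to a class of foliations which come with no group action.

\begin{Theorem}\label{riem}
Let $N$ be a closed connected coisotropic submanifold of a geometrically bounded manifold, and suppose that $\FF$ is Riemannian. Then the conclusions of Theorem \ref{main} hold. Moreover, if $\|H\|<\Delta$, there is a point $p\in N$ such that $\phi^1_H(p)$ lies in the closure of the leaf through $p$.
\end{Theorem}

The proofs start from the Lagrangian correspondence between $M$ and a reduced space, which is used for regular submanifolds in \cite[Example 1.3]{gi} and \cite{zi1}. In our setting it is the immersion $(a,b)\colon\La\to M\times P$. We study perturbed holomorphic discs with boundary on $\La$, in the manner of Gromov \cite{gr} and Oh \cite{oh1}. The difficulty is that $\La$ is noncompact, and in general the action of $G$ distorts it without bound with respect to any fixed almost complex structure. There is then no lower bound for the energy of a boundary bubble, and nothing keeps the boundary of a disc from escaping to infinity in $\La$.

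The new idea is to let the almost complex structure on $P$ \emph{depend on the boundary values of the disc}. Where the boundary has been carried far away by an element $g\in G$, we use the structure transported by $g$. Near each of its boundary points the disc then sees bounded geometry. An isoperimetric argument turns this into a modulus of continuity for the boundary loop which is independent of how the structure was chosen. That independence allows us to set up the resulting nonlocal equation as a Fredholm problem with a compact space of solutions.

\begin{Remark}
We make no claim about coisotropic submanifolds outside these classes. In particular, Usher's theorem on totally geodesic foliations is not contained in ours. Ziltener \cite{zi2} treats all closed coisotropic submanifolds, but for $C^0$-small flows. Statement (i) cannot be improved to the existence of a leafwise intersection, even for hypersurfaces \cite{gg}. For Lagrangians, inequalities like (ii) were proved by Chass\'e and Leclercq \cite{cl}. Our use of a boundary point constraint to prove (ii) follows \cite{bc,oh2}.
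\end{Remark}

\subsection{Organization}
In Section 2 we reduce both theorems to a statement about noncompact Lagrangian immersions, and prove that statement assuming a boundary estimate, Proposition \ref{boundary}, and an existence result, Proposition \ref{exist}. The estimate is proved in Section 3 and the existence result in Section 4.

\section{The proof of Theorem \ref{main} (modulo Propositions \ref{boundary} and \ref{exist})}

Fix a structure $J$ on $M$ as in the definition of geometric boundedness. We use two standard consequences of the monotonicity lemma \cite{si}, both for $M$ and for $P$. First, nonconstant $J$-holomorphic spheres have area at least some $\hbar_M>0$. Second, suppose that a disc has its boundary in a compact set $K$, and that outside $K$ it is $J$-holomorphic with area at most $E$. Then it lies in a compact set depending only on $K$ and $E$.

\subsection{Lagrangian models}
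Let $B^d_r\subset B^{2d}_r$ be the open balls of radius $r$ about the origin in $\R^d\times 0\subset\R^{2d}$. We omit the subscript when $r=1$.

\begin{Definition}\label{model}
A {\bf model} for a compact set $N\subset M$ consists of a geometrically bounded manifold $(P,\om_P,J_P)$, a Lagrangian immersion
$$\iota=(a,b)\colon\La^d\to(M\times P,\ \Om=\om\oplus\om_P)$$
with $a(\La)=N$, and a smooth family $J_{\tau,\la}$, $(\tau,\la)\in[0,1]\times\La$, of compatible almost complex structures on $P$. We write $|\cdot|_\la$ for the norm on $T(M\times P)$ defined by $\Om$ and $J\oplus J_{1,\la}$, and require the following.
\begin{enumerate}
\item[(M1)] $J_{0,\la}=J_P$. As $\la$ ranges over a compact set, all the $J_{\tau,\la}$ agree with $J_P$ outside one compact subset of $P$.
\item[(M2)] There is an $\hbar>0$ such that all nonconstant $J_{\tau,\la}$-holomorphic spheres have area at least $\hbar$.
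\item[(M3)] There is a $c\ge1$ such that for every $\la\in\La$ there are embeddings $\Phi_\la\colon B^{2d}\to M\times P$ and $f_\la\colon B^d\to\La$ with $f_\la(0)=\la$, $\iota\circ f_\la=\Phi_\la|_{B^d}$, and
$$c^{-1}|\xi|\le|d\Phi_\la(\xi)|_{\la'}\le c|\xi|\qquad\text{for all }\xi\in TB^{2d},\ \la'\in f_\la(B^d).$$
\end{enumerate}
\end{Definition}

Give $\La$ the Riemannian metric which equals $|d\iota(\cdot)|_\la$ at the point $\la$. Then $a$ is $1$-Lipschitz. By (M3), for $0<r<1$ we have
\begin{equation}\label{balls}
\{\dist(\cdot,\la)<r/c\}\subset f_\la(B^d_r)\subset\{\dist(\cdot,\la)<cr\}.
\end{equation}
Hence $\La$ is complete, and its closed balls are compact. Set $\delta=1/(12c)$.

\begin{Theorem}\label{general}
If a compact set $N\subset M$ has a model, then there are $\Delta,C>0$ such that {\rm(i)} and {\rm(ii)} hold whenever $\|H\|<\Delta$.
\end{Theorem}

A product of models is a model. So Theorem \ref{general} also applies to products of the submanifolds in Theorems \ref{main} and \ref{riem}.

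\subsection{Models from group actions}

\begin{Lemma}\label{group}
Under the hypotheses of Theorem \ref{main}, $N$ has a model.
\end{Lemma}

\begin{proof}
Replace $(\om_P,J_P)$ by $(-\om_P,-J_P)$. The kernel of $da$ is tangent to the $G$-orbits, and $db$ is injective on it. So $\iota=(a,b)$ is an isotropic immersion. It is Lagrangian because $\dim\La=2n-k+\dim G=\frac12\dim(M\times P)$.

Choose a compact set $\La_0\subset\La$ with $G\La_0=\La$. Cover it by finitely many charts which flatten $\iota$, and translate and rescale them. This gives pairs $(\Phi_\la,f_\la)$ for $\la\in\La_0$ which are uniformly bi-Lipschitz for fixed metrics. We may assume that their images lie in $M\times W$ and in $\La_1$, where $W\subset O$ and $\La_1\subset\La$ are compact. At the point $g\la$ we use the pair $\big((\mathrm{id}\times g)\circ\Phi_\la,\ g\circ f_\la\big)$. Then (M3) holds provided that
\begin{equation}\label{bounded}
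\big\{\,(g^{-1})_*J_{1,g\la'}\big|_W\ \big|\ g\in G,\ \la'\in\La_1\big\}\ \text{ is precompact in }C^0 .
\end{equation}

\emph{Suppose that $P$ is rational.} The polar decomposition assigns to each Riemannian metric $Q$ a compatible structure $J(Q)$. The assignment is pointwise, smooth and natural under symplectomorphisms, and the metric $Q_P$ of $J_P$ gives $J(Q_P)=J_P$. Using local sections of $a$ and a partition of unity on $N$, choose a smooth family $Q_\la$ of metrics on $O$ with $Q_{g\la}=g_*Q_\la$. Since $G$ acts properly on $\La$, the set
$$\{(g\la',gy)\mid g\in G,\ \la'\in\La_1,\ y\in W\}\subset\La\times O$$
projects properly to $\La$. Let $\psi\colon\La\times P\to[0,1]$ be a smooth function which equals one on this set, and whose support lies in $\La\times O$ and projects properly to $\La$. Put
$$J_{\tau,\la}=J\big(\tau\psi(\la,\cdot)Q_\la+(1-\tau\psi(\la,\cdot))Q_P\big).$$
Then (M1) holds, and (M2) follows from rationality. The structures in \eqref{bounded} are the $J(Q_{\la'})|_W$ with $\la'\in\La_1$, so \eqref{bounded} holds.

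\emph{Suppose that $G$ has finitely many components.} There are a compact subgroup $G_c$ and a smooth map $h\colon\R^j\to G$ with $h(0)=1$ such that $(e,g)\mapsto h(e)g$ is a diffeomorphism $\R^j\times G_c\to G$; see \cite[XV.3.1]{ho}. Thus $G/G_c\cong\R^j$ is contractible, and there is a smooth equivariant map $e\colon\La\to G/G_c=\R^j$. The sets $S=h(e(\La_1))G_c\subset G$ and $W'=S^{-1}W\subset O$ are compact.

The isotopy $\tau\mapsto h(\tau e(\la))$ of $O$ is generated by components of $\mu$. Cut off its Hamiltonian outside a neighborhood of $h(\tau e(\la))W'$, smoothly in $(\tau,\la)$. We obtain Hamiltonian diffeomorphisms $\Psi_{\tau,\la}$ of $P$ which agree with $h(\tau e(\la))$ near $W'$, satisfy $\Psi_{0,\la}=\mathrm{id}$, and have compact support locally uniformly in $\la$. Put
$$J_{\tau,\la}=(\Psi_{\tau,\la})_*J_P .$$
Then (M1) holds, and so does (M2), with the constant of $J_P$. For $\la'\in\La_1$, the element $g'=g^{-1}h(e(g\la'))$ takes the base coset to $e(\la')$, so it lies in $S$. On $g'W'\supset W$ we have $(g^{-1})_*J_{1,g\la'}=g'_*J_P$. Since $S$ is compact, \eqref{bounded} follows.
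\end{proof}

\subsection{Models from Riemannian foliations}

\begin{Lemma}\label{riemmodel}
If $\FF$ is Riemannian, then $N$ has a model in which $P$ is $(M,-\om)$, $J_{\tau,\la}=-J$, and $a(\la)$ and $b(\la)$ always lie on the same leaf of $\FF$.
\end{Lemma}

\begin{proof}
Let $\La$ be the holonomy groupoid of $\FF$. Its points are triples $(p,p',h)$, where $h$ is the germ of the holonomy along a leafwise path from $p$ to $p'$. It is a manifold of dimension $2n$, and it is Hausdorff because $\FF$ is Riemannian \cite{wi}. Holonomy preserves the transverse symplectic form, so $\iota(p,p',h)=(p,p')$ is a Lagrangian immersion. Conditions (M1) and (M2) are clear.

Cover $N$ by finitely many relatively compact charts $(q,\zeta,\nu)$ of $M$ in which $N=\{\nu=0\}$ and the plaques are the levels of $\zeta$. The $\zeta$-spaces carry metrics for which all holonomy maps are isometries. Choose $r>0$ so small that each point of $N$ lies in one of the charts with a margin of more than $r$ in each of the three coordinates, the margin in $\zeta$ being measured in this metric. Follow a fine chain of plaques along a leafwise path. Since isometries preserve radii, for $r$ small every holonomy germ $h$ extends to an isometry between the transverse balls of radius $r$, all of whose germs are holonomy germs. Center the coordinates at $p$ and $p'$, and consider
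$$(q,q',\zeta;\nu,\nu',\eta)\mapsto\big((q,\zeta,\nu),\,(q',h(\zeta)+\eta,\nu')\big).$$
Its restriction to $\nu=\nu'=\eta=0$ lifts to a chart of $\La$. Its derivative and the inverse of its derivative are bounded independently of $h$. Restricting to a ball of fixed radius and rescaling gives (M3).
\end{proof}

\subsection{Admissible half-discs}
From now on we fix a model. Let $Z(x_0,\rho)$ be the closed half-disc of radius $\rho$ about $x_0\in\R$ in the upper half-plane $\{x+iy\mid y\ge0\}$. Consider a smooth map $v\colon Z(x_0,\rho)\to M\times P$, continuous paths $\gamma,\sigma\colon[x_0-\rho,x_0+\rho]\to\La$, and a number $\kappa>0$. Put
$$\alpha=\Om(\p_xv,\p_yv)+\kappa .$$
We call these data {\bf admissible} if $\iota\circ\gamma=v$ on the diameter, $\dist(\sigma(x),\gamma(x))\le\delta$ for all $x$, and
\begin{equation}\label{adm}
|\p_xv|^2_{\sigma(x)}+|\p_yv|^2_{\sigma(x)}+\kappa\le8\alpha\quad\text{at each point }x+iy .
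\end{equation}
Their {\bf mass} is $m=\int\alpha\,dx\,dy$. No bound on the derivative of $\sigma$ is assumed.

\begin{Proposition}\label{boundary}
There are $\eps_0,C_1>0$, depending only on $c$, with the following property. Given admissible data on $Z(x_0,\rho)$ with mass $m\le\eps_0$, and $0<r\le\rho/24$, put $\la=\gamma(x_0)$ and
$$\ell=C_1\Big(\frac{m}{\log(\rho/12r)}\Big)^{1/2}.$$
Then $v(Z(x_0,r))\subset\Phi_\la(B^{2d})$, the set $\Phi_\la^{-1}v(Z(x_0,r))$ has diameter at most $\ell$, and $\dist(\gamma(x),\la)\le c\ell<\delta$ for $|x-x_0|\le r$.
\end{Proposition}

\subsection{Matched discs}
We use two sets of conformal coordinates on the closed unit disc $\D$. The first identifies $\D\smallsetminus\{\pm1\}$ with the strip $\R\times[0,1]\ni(s,t)$, with $-i$ corresponding to $(0,0)$. The second writes $z\neq0$ as $e^{i(x+iy)}$ with $y\geq0$, so that $\p\D=\{y=0\}$.

Fix a smooth $\theta\colon[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. A smooth loop $\sigma\colon\p\D\to\La$ determines a smooth family of structures on $P$, parametrized by $\D$:
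$$J^\sigma_{(x,y)}=J_{\theta(y),\sigma(x)} .$$
It equals $J_{1,\sigma(x)}$ near the boundary and $J_P$ near the center.

Fix also a smooth family $\beta_R\colon\R\to[0,1]$, $R\ge0$, of functions which are nondecreasing for $s\le0$, nonincreasing for $s\ge0$, and supported in $[-R-2,R+2]$. We require that $\beta_0=0$, and that $\beta_R=1$ on $[-R,R]$ for $R\ge1$. Given $H$ and a smooth function $\chi\colon[0,1]\to[0,1]$ which vanishes near $0$ and $1$, put
$$I_{R,(s,t)}=\big(\phi_H^{\beta_R(s)\chi(t)}\big)_*J .$$
This family of structures on $M$ equals $J$ near $\p\D$.

A {\bf matched disc} with parameter $R$ consists of a smooth map $v=(u,w)\colon\D\to M\times P$ and smooth loops $\gamma,\sigma\colon\p\D\to\La$ such that
\begin{gather}
\p_su+I_R(u)\big(\p_tu-\beta_R(s)X_H(u)\big)=0,\qquad \p_sw+J^\sigma(w)\,\p_tw=0,\label{eq}\\
\iota\circ\gamma=v|_{\p\D},\qquad \dist(\sigma(x),\gamma(x))\le\delta\ \text{ for all }x,\qquad \int_\D v^*\Om=0 .\label{bc}
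\end{gather}
With norms taken with respect to $I_R$ and $J^\sigma$, its energy satisfies
\begin{equation}\label{energy}
\begin{aligned}
E&=\iint\big(|\p_tu-\beta_RX_H|^2+|\p_tw|^2\big)\,ds\,dt\\
&=\int_\D v^*\Om+\iint\beta_R'(s)H_t(u)\,ds\,dt\ \le\ \|H\| .
\end{aligned}
\end{equation}
Set
$$\Delta=\min\{\eps_0/4,\ \hbar,\ \hbar_M\}.$$

\begin{Proposition}\label{exist}
If $\|H\|<\Delta$, then for every $\chi$, every $R_0\geq1$ and every $\la_0\in\La$ there is a matched disc with parameter $R_0$ and $\gamma(-i)=\la_0$.
\end{Proposition}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{general}]
(i) Take $\chi=0$, and choose a matched disc for each $R\ge1$. By \eqref{energy} there is an $s_R\in[-R,R]$ with
\begin{equation}\label{slice}
\int_0^1\big(|\p_tu-X_H(u)|^2+|\p_tw|^2\big)(s_R,t)\,dt\le\frac{\|H\|}{2R}.
\end{equation}
The paths $u(s_R,\cdot)$ begin and end on $N$. By the Arzel\`a--Ascoli theorem, as $R\to\infty$ a subsequence converges to a trajectory of $X_H$ from $N$ to $N$.

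(ii) Write $\phi^t=\phi^t_H$. There is a constant $L\ge1$ such that all the maps $(\phi^t)^{-1}\phi^{t'}$ are $L$-bi-Lipschitz. Choose $0<t_0<1/2$ so small that $L^2t_0\le1$ and that these maps are $\sqrt2$-bi-Lipschitz for $t,t'\le t_0$. Choose $\chi$ with $\chi(t)=t$ on $[t_0,1-t_0]$ and $\chi(t)\le t$ on $[0,t_0]$.

Given $p\in N$, take a matched disc with parameter $1$ and $a(\gamma(-i))=p$. On $[-1,1]\times[0,1]$ put $\tilde u(s,t)=(\phi^t)^{-1}u(s,t)$. By \eqref{eq}, $\tilde u$ is holomorphic for the structures
$$\tilde I_t=\big((\phi^t)^{-1}\phi^{\chi(t)}\big)_*J .$$
The sum of the areas of $\tilde u$ and $w$ over this rectangle is at most $\|H\|$. For $t\le1-t_0$, the norms of $\tilde I_t$ and $J$ differ by a factor of at most $\sqrt2$.

Let $x_0$ be the $x$-coordinate of $-i$. There is an absolute constant $\rho_1\le1$ such that $Z(x_0,\rho_1)$ lies in the part $[-1,1]\times[0,1/2]$ of the strip. On this half-disc, $(\tilde u,w)$, $\gamma$ and $\sigma$ are admissible for every $\kappa>0$, with mass at most $\|H\|+2\kappa$. Apply Proposition \ref{boundary} with $r=\rho_1/24$ and let $\kappa\to0$. We get an absolute constant $s_0\in(0,1]$, and a constant $C_2$ depending only on $c$, such that
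$$\dist\big(\tilde u(s,0),p\big)\le C_2\|H\|^{1/2}\qquad\text{for }|s|\le s_0 .$$
For one of these values of $s$ we have $\int_0^1|\p_t\tilde u|^2_{\tilde I_t}\,dt\le\|H\|/(2s_0)$. The length of $\tilde u(s,\cdot)$ in the metric of $J$ is then at most
$$\big(\sqrt2+L\sqrt{t_0}\,\big)\Big(\frac{\|H\|}{2s_0}\Big)^{1/2}\le3\Big(\frac{\|H\|}{2s_0}\Big)^{1/2}.$$
Since $\tilde u(s,1)\in(\phi^1)^{-1}(N)$, we obtain $\dist(p,(\phi^1)^{-1}(N))\le C\|H\|^{1/2}$, with $C$ independent of $H$ and $p$. The inverse flow is generated by a Hamiltonian of the same norm, so (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (i) and (ii) follow from Lemma \ref{group} and Theorem \ref{general}. Suppose that $N'$ is the image of $N$ under Hamiltonians of arbitrarily small norm. Then $N\subset N'$ by (ii). Both are closed connected manifolds of the same dimension, so $N=N'$.
\end{proof}

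\begin{proof}[Proof of Theorem \ref{riem}]
For the first statement, use Lemma \ref{riemmodel} in place of Lemma \ref{group}. For the second, pass to a subsequence in \eqref{slice} along which $u(s_R,0)\to p$ and $u(s_R,1)\to\phi^1_H(p)$, and along which $w(s_R,0)$ and $w(s_R,1)$ converge. The last two limits agree, because $J^\sigma=-J$ is fixed. For $t=0,1$, the points $u(s_R,t)$ and $w(s_R,t)$ lie on one leaf. The leaf closures of a Riemannian foliation on a closed manifold form a partition with Hausdorff quotient \cite{mo}. Hence $p$ and $\phi_H^1(p)$ lie in the same leaf closure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (1), take $P=M$, $\La=G\times N$ and $b(g,p)=gp$. The identity $b^*\om=a^*\om$ holds because $G$ preserves $\om|_N$ and its orbits are tangent to $\FF$. In case (2), take $G$ trivial and let $P$ be the leaf space.

In the other cases $G$ is discrete. In (3), $\La$ is the universal cover of $N$ and $b$ is the developing map to $P=\R^{2n-2k}$. In (4), $N=(\widetilde B\times X)/\pi_1(B)$, where $X$ is the fibre, and we take $\La=\widetilde B\times X$ and $P=X$. In (5), $\La$ is the universal cover and $O$ is its leaf space. This is a simply connected surface with an area form, on which $\pi_1(N)$ acts. It is either a sphere or, by \cite{gs}, symplectomorphic to an open subset of $\R^2$. In both cases it is an open subset of a rational geometrically bounded manifold.
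\end{proof}

\section{Isoperimetric inequalities and oscillation at the boundary}

In this section we prove Proposition \ref{boundary}. The tools are the Courant--Lebesgue lemma and the monotonicity argument of \cite{si}. They use only the pointwise inequality \eqref{adm}, which is why the speed of $\sigma$ plays no role.

\subsection{Half-discs whose diameter stays in one chart}
Consider admissible data on $Z=Z(x_0,\rho)$ and put $\la=\gamma(x_0)$. In this subsection and the next we assume that
\begin{equation}\label{near}
\dist(\gamma(x),\la)<3\delta\qquad\text{for }|x-x_0|\le\rho .
\end{equation}
By \eqref{balls}, $\gamma$ takes values in $f_\la(B^d_{1/4})$ and $\sigma$ takes values in $f_\la(B^d)$. We do not yet know that $v$ stays in the chart. On the relatively open set $Z'=v^{-1}(\Phi_\la(B^{2d}))$ define
$$F=(F_0,F_1)=\big(\sqrt\kappa\,(x+iy),\ \Phi_\la^{-1}\circ v\big)\colon Z'\to\C\times B^{2d}.$$
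Let $\hat\Om$ be the sum of the area form of $\C$ and $\Phi_\la^*\Om$. By (M3) and \eqref{adm}, in Euclidean norms we have
\begin{equation}\label{quasi}
F^*\hat\Om=\alpha\,dx\wedge dy,\qquad|dF|^2\le16c^2\alpha,\qquad|\hat\Om(\xi,\xi')|\le c^2|\xi||\xi'| .
\end{equation}
Also $\alpha\geq\kappa/8>0$ on all of $Z$. The diameter lies in $Z'$ and is mapped into $V=\R\times B^d$, on which $\hat\Om$ vanishes.

\begin{Lemma}\label{iso}
Let $S\subset Z'$ be a compact surface with piecewise smooth boundary. Let $L$ be the length of $F$ along the part of $\p S$ which is not on the diameter. Then $\int_S\alpha\le2c^2L^2$.
\end{Lemma}

\begin{proof}
The radial homotopy gives a primitive of $\hat\Om$ on the convex set $\C\times B^{2d}$ which vanishes on $V$. By Stokes' theorem, $\int_S\alpha$ is the integral of this primitive over some loops, and some arcs with ends on $V$, of total length $L$. Close each arc by a segment in $V$. This does not change the integral, and it gives loops of total length at most $2L$. A loop of length $l$ bounds a cone of Euclidean area at most $l^2/2$, and so contributes at most $c^2l^2/2$.
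\end{proof}

Let $A_r$ be the half-circle of radius $r$ about $x_0$, and put $C_0=2048c^6$.

\begin{Lemma}\label{mono}
Let $r\le\rho$ and $\zeta\in Z(x_0,r)\cap Z'$, with $|F_1(\zeta)|\le1/2$. Suppose that $0<\varrho\le1/4$ and that $|F-F(\zeta)|>\varrho$ on $A_r\cap Z'$. Then $\int_{Z(x_0,r)}\alpha\ge\varrho^2/C_0$.
\end{Lemma}

\begin{proof}
For $0<\varrho'\le\varrho$, the set
$$S(\varrho')=\{z\in Z(x_0,r)\cap Z'\mid|F(z)-F(\zeta)|\le\varrho'\}$$
is compact and misses $A_r$. Let $A(\varrho')>0$ be the integral of $\alpha$ over it. For almost every $\varrho'$, it is a surface with piecewise smooth boundary. Let $L(\varrho')$ be the length of $F$ along the level set $|F-F(\zeta)|=\varrho'$. The coarea formula, \eqref{quasi} and Lemma \ref{iso} give
$$\frac{dA}{d\varrho'}\ge\frac{L}{16c^2}\ge\frac{\sqrt A}{16\sqrt2\,c^3}$$
almost everywhere. Since $\sqrt A$ is nondecreasing, integration yields $\sqrt{A(\varrho)}\ge\varrho/(32\sqrt2\,c^3)$.
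\end{proof}

\subsection{The oscillation estimate}

\begin{Lemma}\label{osc}
There are $\eps_1,C_1>0$, depending only on $c$, such that the following holds. Assume \eqref{near}, $m\le\eps_1$ and $0<r\le\rho/2$. Then $Z(x_0,r)\subset Z'$, and $F(Z(x_0,r))$ has diameter at most $C_1\big(m/\log(\rho/r)\big)^{1/2}$.
\end{Lemma}

\begin{proof}
Let $L(r')$ be the length of $F$ along $A_{r'}\cap Z'$. By the Cauchy--Schwarz inequality and \eqref{quasi},
$$\int_r^\rho\frac{L(r')^2}{r'}\,dr'\le\pi\int_{Z'}|dF|^2\le16\pi c^2m .$$
So there is an $r'\in[r,\rho]$ for which $L=L(r')$ satisfies $L^2\le16\pi c^2m/\log(\rho/r)$. Choose $\eps_1<1/(64C_0)$ so small that this forces $L<1/8$ and $c\sqrt{2C_0}\,L<1/4$.

The half-circle $A_{r'}$ starts at a point where $|F_1|<1/4$. Since $L<1/8$, it stays in $Z'$, and $|F_1|<3/8$ along it. Suppose that $v(Z(x_0,r'))$ were not contained in $\Phi_\la(B^{2d}_{1/2})$. By connectedness, $Z(x_0,r')\cap Z'$ would contain a point with $|F_1|=1/2$. Lemma \ref{mono} with $\varrho=1/8$ would then give $m\ge1/(64C_0)$, which is false.

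So Lemma \ref{iso} applies to $S=Z(x_0,r')$ and bounds its mass by $2c^2L^2$. By Lemma \ref{mono} again, every point of $F(Z(x_0,r'))$ is within $c\sqrt{2C_0}\,L$ of $F(A_{r'})$. The latter set has diameter at most $L$.
\end{proof}

\subsection{The diameter does stay in one chart}

\begin{proof}[Proof of Proposition \ref{boundary}]
Choose $\eps_0\le\eps_1$ with $cC_1(\eps_0/\log2)^{1/2}<\delta$, and assume that $x_0=0$. For distinct $x,x'\in(-\rho,\rho)$ put
$$q(x,x')=\frac{|x-x'|}{\rho-\max\{|x|,|x'|\}} .$$
We claim that $\dist(\gamma(x),\gamma(x'))<\delta$ whenever $q(x,x')<1/10$.

Suppose not. By continuity, $q$ attains a minimum $q_0\in(0,1/10)$ on the set of pairs with $\dist(\gamma(x),\gamma(x'))\ge\delta$. Let $(x,x')$ be a minimizing pair. Put $l=|x-x'|$ and $l'=l/q_0$, so that $l<l'/10$ and $l'\le\rho-|x|$.

Every point $x_1$ of $[x-2l,x+2l]$ satisfies $\rho-|x_1|>4l'/5$. Two points of this interval at distance at most $2l/3$ therefore have $q\le5q_0/6$, and their images under $\gamma$ are less than $\delta$ apart. Three such steps show that \eqref{near} holds on $Z(x,2l)$, with $\la=\gamma(x)$. Lemma \ref{osc} with $r=l$ now gives
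$$\dist(\gamma(x),\gamma(x'))\le cC_1(\eps_0/\log2)^{1/2}<\delta ,$$
a contradiction. This proves the claim.

For $0<|x|\le\rho/12$ we have $q(x,0)\le1/11$. So \eqref{near} holds on $Z(0,\rho/12)$, and the proposition follows from Lemma \ref{osc} applied to this half-disc.
\end{proof}

\section{Proof of Proposition \ref{exist}}

Fix $H$, $\chi$, $R_0$ and $\la_0$, with $\|H\|<\Delta$. The order of the choices below is important. We first bound all matched discs, for all possible $\sigma$. Only then do we specify how $\sigma$ is to depend on $\gamma$.

\subsection{Step 1: estimates which do not depend on $\sigma$}

\begin{Lemma}\label{apriori}
There are a compact set $\La_0\subset\La$ and a function $\varpi(r)$, tending to zero as $r\to0$, with the following property. Every matched disc with $R\le R_0$ and $\gamma(-i)=\la_0$ satisfies $\gamma(\p\D)\subset\La_0$. Moreover, for all $x$ and all small $r$, the sets $\gamma([x-r,x+r])$ and $v(Z(x,r))$ have diameter at most $\varpi(r)$. Here $M\times P$ has the metric of $J\oplus J_P$.
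\end{Lemma}

\begin{proof}
Let $Y=\beta_R(s)\,dt\otimes X_H$, a smooth one-form on $\D$ with values in vector fields on $M$. Choose $\kappa>0$ such that $2|Y|^2\le\kappa$ on the collar $\{y\le1\}$ for all $R\le R_0$. Norms are taken in the coordinates $(x,y)$ and the metric of $J$. Then choose $\rho_0\le1$ such that $I_R=J$ on $\{y\le\rho_0\}$ for all $R\le R_0$, and such that $2\kappa\rho_0^2\le\eps_0/2$.

On $\{y\le\rho_0\}$ the form $\xi=du-Y$ is complex linear for $J$, and $dw$ is complex linear for $J_{1,\sigma(x)}$. The values of $Y$ at a point are collinear. Hence
$$\Big|\om(\p_xu,\p_yu)-\tfrac12|\xi|^2\Big|\le|\xi||Y|,\qquad\om_P(\p_xw,\p_yw)=\tfrac12|dw|^2 .$$
It follows that $\alpha=\Om(\p_xv,\p_yv)+\kappa$ satisfies
$$\tfrac14|\xi|^2+\tfrac12|dw|^2+\tfrac12\kappa\ \le\ \alpha\ \le\ |\xi|^2+\tfrac12|dw|^2+\tfrac54\kappa .$$
Since $|du|^2\le2|\xi|^2+\kappa$, the left inequality gives \eqref{adm}. The right inequality and \eqref{energy} bound the mass of each $Z(x,\rho_0)$ by $2\|H\|+2\kappa\rho_0^2\le\eps_0$.

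Thus Proposition \ref{boundary} applies at every boundary point, with $\rho=\rho_0$. It shows that $\gamma$ moves by less than $\delta$ along each arc of length $\rho_0/24$. So $\gamma$ stays in a closed ball $\La_0$ about $\la_0$ whose radius depends only on $\rho_0$ and $\delta$, and this ball is compact. By (M1), the norms $|\cdot|_\la$ with $\la\in\La_0$ are uniformly equivalent to that of $J\oplus J_P$. Proposition \ref{boundary} now gives the remaining statement, with $\varpi(r)$ a multiple of $(\log(\rho_0/12r))^{-1/2}$.
\end{proof}

\subsection{Step 2: a Fredholm problem}
Embed $\La$ as a closed subset and submanifold of some Euclidean space, and let $\pi$ be the retraction of a tubular neighborhood onto $\La$. Let $\La_1\subset\La$ be a relatively compact open neighborhood of $\La_0$. Choose $\eta>0$ such that $\pi(\zeta)$ is defined, and $\dist(\pi(\zeta),\la)\le\delta$, whenever $\la\in\La_1$ and $|\zeta-\la|<\eta$.

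The loops in $\La_0$ with modulus of continuity $\varpi$ are equicontinuous. So there is a smooth mollifier $\mathsf k$ on the circle such that each of them satisfies
\begin{equation}\label{moll}
\|\mathsf k*\gamma-\gamma\|_{C^0}\le\eta/2 .
\end{equation}

Consider the pairs $(v,\gamma)$, where $v\in W^{1,4}(\D,M\times P)$ and $\gamma$ is a continuous lift of $v|_{\p\D}$ to $\La$, which satisfy
$$\gamma(-i)=\la_0,\qquad\gamma(\p\D)\subset\La_1,\qquad\|\mathsf k*\gamma-\gamma\|_{C^0}<\eta .$$
They form a Banach manifold. Its tangent space at $(v,\gamma)$ consists of the $W^{1,4}$ vector fields along $v$ which vanish at $-i$ and have boundary values in $d\iota(T_\gamma\La)$. Since $\gamma$ selects one sheet of the immersion at each boundary point, the construction is the same as for an embedded Lagrangian; compare \cite{aj}. Let $\BB$ be the component containing the constant pair $(\iota(\la_0),\la_0)$. Because $\iota$ is Lagrangian, $\int v^*\Om=0$ on $\BB$.

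For $(v,\gamma)\in\BB$ define
$$\sigma(\gamma)=\pi\circ(\mathsf k*\gamma).$$
This is a smooth loop within distance $\delta$ of $\gamma$. For every $l$ it depends smoothly on $\gamma$ as a map from $C^0$ to $C^l$. Equations \eqref{eq} with $\sigma=\sigma(\gamma)$, written in the global coordinate of $\D$, therefore define a smooth section $\Sec$ over $[0,R_0]\times\BB$ of the bundle with fibre $L^4(v^*T(M\times P))$. Let $\MM$ be its zero set. At a zero, $v$ solves an equation with smooth coefficients and Lagrangian boundary conditions, so it is smooth. Hence \emph{every element of $\MM$ is a matched disc}, and Lemma \ref{apriori} applies to it.

For fixed $R$, the linearization of $\Sec$ at a zero is the sum of two terms. The first is a real Cauchy--Riemann operator with totally real boundary conditions of Maslov index zero, restricted by the $d$ conditions at $-i$. It has index zero \cite[Appendix C]{ms}. The second comes from the variation of $\sigma(\gamma)$. It factors through restriction to $C^0(\p\D)$, and so it is compact. Thus $\Sec$ is Fredholm near $\MM$, of index zero for fixed $R$ and of index one in total.

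When $R=0$, \eqref{energy} gives $E=0$, so the only zero is the constant pair. The second term of the linearization vanishes there, since it is linear in $dw$. An element $\xi$ of the kernel is then a map from $\D$ to a fixed symplectic vector space. It is holomorphic for a family of compatible complex structures, and has boundary in a Lagrangian subspace. By Stokes' theorem its energy is zero, and since $\xi(-i)=0$ it vanishes. Hence the linearization at this zero is invertible.

\subsection{Step 3: compactness}

\begin{Lemma}\label{compact}
The set $\MM$ is compact.
\end{Lemma}

\begin{proof}
Let $(R_j,v_j,\gamma_j)$ be a sequence in $\MM$. By Lemma \ref{apriori} we may assume that $R_j$ converges and that $\gamma_j$ converges uniformly to a loop $\gamma$ in $\La_0$. This loop satisfies \eqref{moll}. The loops $\sigma(\gamma_j)$ converge smoothly to $\sigma(\gamma)$, and so the coefficients of \eqref{eq} converge smoothly.

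Outside fixed compact subsets of $M$ and $P$, the maps $u_j$ and $w_j$ are holomorphic for $J$ and $J_P$. For $w_j$ this uses (M1). Their boundaries lie in $N$ and $b(\La_0)$, and their energies are bounded. Hence all the $v_j$ lie in one compact set.

Suppose that $\max|dv_j|\to\infty$, and that the maximum is attained at points $z_j\to z$. Near each boundary point the $\gamma_j$ eventually lie in one embedded piece of $\La$. So the usual rescaling argument applies \cite[Chapter 4]{ms}, and it gives a nonconstant holomorphic plane or half-plane of energy at most $\|H\|$.

If $z\in\p\D$, then the image of this limit has diameter at most $\varpi(r)$ for every small $r$, by Lemma \ref{apriori}. This is impossible. If $z$ is an interior point, the limit extends to a sphere in $M\times P$, and one of its two components is nonconstant. That component is holomorphic either for the image of $J$ under a symplectomorphism or for some $J_{\tau,\la}$. Its area is therefore at least $\min\{\hbar_M,\hbar\}>\|H\|$, which is again impossible.

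So the derivatives are uniformly bounded. By elliptic regularity \cite[Appendix B]{ms}, a subsequence converges smoothly. The limit satisfies the open conditions in the definition of $\BB$, because $\gamma(\p\D)\subset\La_0$ and \eqref{moll} holds. Hence it lies in $\MM$.
\end{proof}

\subsection{Step 4: a cobordism with one end}
Suppose that $\MM$ contains no point with $R=R_0$. By Step 2 and Lemma \ref{compact}, the linearization of $\Sec$ is onto at all points of $\MM$ with $R$ near $0$. By compactness, we can choose smooth sections $e_1,\dots,e_l$ which vanish for $R$ near $0$ and span the cokernel at every point of $\MM$. Smooth cutoff functions exist because the fourth power of the $W^{1,4}$ norm is smooth.

Fredholm maps are locally proper. So $\MM$ has a closed neighborhood $\mathcal U$, disjoint from $\{R=R_0\}$, with the following property. For small $\mathbf t\in\R^l$, the zeros of $\Sec+\sum t_ie_i$ in $\mathcal U$ form a compact subset of the interior of $\mathcal U$, and the $e_i$ still span the cokernels there. By Sard's theorem, for almost every small $\mathbf t$ these zeros form a compact one-dimensional manifold. Its boundary is the single constant solution at $R=0$. This is impossible.

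Hence $\MM$ contains a point with $R=R_0$, and this is the required matched disc. The proof of Proposition \ref{exist}, and with it the proofs of Theorems \ref{main} and \ref{riem}, are complete. \qed

\end{document}
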